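\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the rigidity of CR maps between spheres with degenerate CR Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Varieties with degenerate Gauss map are a classical subject of projective geometry. Yin, Yuan and Zhang proved a rigidity theorem for their analogues among CR maps between spheres. In this note we derive that theorem from the Schwarz lemma and the maximum principle, assuming only $C^2$ smoothness and nothing about the degeneracy rank. The same argument proves the recent classification of Hu, Yin and Yuan and extends it to $C^2$ maps.
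\end{abstract}

\section{Introduction}

Let $G(n,N)$ be the Grassmannian of $n$-planes in $\CC\PP^N$. An $n$-dimensional subvariety of $\CC\PP^N$ has a tangent plane at each smooth point, and the resulting map into $G(n,N)$ is its Gauss map. This map is called {\it degenerate} when a generic fiber has a component of positive dimension, as happens for linear spaces and cones. Degeneracy was studied by Griffiths-Harris \cite{GH} in projective space, by Ran \cite{R} in abelian varieties, and by Hwang \cite{Hw} in complex hyperbolic space forms.

In CR geometry, Ji-Yuan \cite{JY} obtained linearity from the vanishing of the CR second fundamental form. Cheng-Ji-Liu \cite{CJL} asked whether a spherical CR submanifold of a sphere must be linear as soon as its CR Gauss map is degenerate. Yin-Yuan-Zhang \cite{YYZ} proved this for $C^3$ CR maps $F:\p\BB^n\to\p\BB^N$ of geometric rank $\kappa_0\le n-2$, provided that the degeneracy rank is at most $2$ or the third degeneracy dimension differs from $\frac{\kappa_0}{6}\big(3(\kappa_0+3)n-(\kappa_0+1)(2\kappa_0+1)\big)$. Their proof follows the normal form of \cite{HJX06} as the base point moves and uses identities from \cite{HJY14}.

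Recently Hu-Yin-Yuan \cite{HYY} removed the rank hypotheses for maps of class $C^{N-n+1}$. They showed that, up to equivalence and zero components, the only maps with degenerate CR Gauss map are
$$
H_d(z)=\Big(\sqrt{d!/\alpha!}\;z^\alpha\Big)_{|\alpha|=d},\qquad d\ge1 .
$$
Their proof starts from the rationality and extension theorems of \cite{Fo,CS}. It polarizes the sphere equation, decomposes the divisor of the resulting multiplier on an incidence variety in $\CC\PP^n\times\CC\PP^n$, and treats the several branches that arise.

We give an elementary proof of both results. Two maps are {\it equivalent} if they differ by automorphisms of the source and target balls, and a {\it totally geodesic embedding} is a map equivalent to $z\mapsto(z,0)$. The other terms are explained in Section 2.

\begin{thm}\label{main}
Let $n\ge2$. A nonconstant CR map $F:\p\BB^n\to\p\BB^N$ of class $C^2$ has degenerate CR Gauss map if and only if it is equivalent to $(H_d,0)$ for some $d\ge1$.
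\end{thm}

From this we deduce the following statement, which contains Theorems 1.1 and 1.2 of \cite{YYZ}.

\begin{thm}\label{main1}
A nonconstant CR map $F:\p\BB^n\to\p\BB^N$ of class $C^2$ and geometric rank $\kappa_0\le n-2$ has degenerate CR Gauss map if and only if it is a totally geodesic embedding.
\end{thm}

The idea is to work inside the ball, where $F$ has only finitely many critical values. If a generic tangent plane misses them, we project $F$ to that plane and apply the maximum principle to the reciprocal of the Jacobian along a Gauss fiber. This forces equality in the Schwarz lemma, so $F$ is linear. Otherwise one critical value lies on every tangent plane, and an Euler identity shows that $F$ is homogeneous. Neither case uses rationality or a normal form.

Apart from the smoothness assumption, the statement of Theorem \ref{main} is due to \cite{HYY}. Lemma \ref{boundary} is standard, and Lemma \ref{rank} is a $C^2$ version of a reduction in \cite[Section 2]{HYY}. That paper also finishes by locating a center and proving radial rigidity. The last step of Theorem \ref{linear} is the Carath\'eodory-Cartan determinant argument, and the last step of Theorem \ref{cone} is Rudin's description of homogeneous sphere maps \cite{Ru84}. Our contribution is the alternative in Theorem \ref{alt} and the direct treatment of its two cases.

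\section{Notations and Preliminaries}

In this section we list the classical facts that we use, record the behavior of $F$ on the sphere, and define the geometric rank and the CR Gauss map.

Write $\la z,w\ra=\sum z_j\ov{w_j}$, and let $F'$ and $F''$ be the first and second complex derivatives of $F$. The automorphisms of a ball act transitively on it and are projective transformations, holomorphic across the sphere. For $n\ge2$ we shall use the following; see \cite[Chapter IV]{Rg} for (a), \cite{Ru80} for (b) and (c), and \cite{Ch} for (d).

\begin{itemize}
\item[(a)] A $C^2$ CR function on $\p\BB^n$ extends to a function in $C^2(\ov{\BB^n})$ that is holomorphic in $\BB^n$.
\item[(b)] A holomorphic map $h:\BB^n\to\BB^N$ with $h(0)=0$ satisfies $|h(z)|\le|z|$ and $\|h'(0)\|\le1$ (Schwarz). If moreover $N=n$ and $h'(0)=I$, then $h$ is the identity (Cartan).
\item[(c)] If $h\not\equiv0$ is holomorphic in $\BB^n$ and continuous on $\ov{\BB^n}$, its zeros on $\p\BB^n$ form a set of measure zero.
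\item[(d)] A compact analytic subset of $\BB^n$ is finite. A holomorphic function on an irreducible analytic set is constant if its modulus attains a maximum.
\end{itemize}

Throughout, $F$ is as in Theorem \ref{main} and is extended to $\ov{\BB^n}$ by (a). The maximum principle gives $F(\BB^n)\subset\BB^N$.

\begin{lem}\label{boundary}
Suppose that $F(0)=0$, and put $\lambda(p)=\la F'(p)p,F(p)\ra$ for $p\in\p\BB^n$. Then $\lambda(p)$ is real, $\lambda(p)\ge1$, and
\begin{align}
\la F'(p)u,F(p)\ra&=\lambda(p)\la u,p\ra &&\text{for all }u\in\CC^n,\label{normal}\\
|F'(p)v|^2&=\lambda(p)|v|^2 &&\text{for all }v\perp p.\label{levi}
\end{align}
\end{lem}

\begin{proof}
Since $|F|^2$ is constant on the sphere, its differential at $p$ is a real multiple of that of $|z|^2$. Taking $(1,0)$ parts gives (\ref{normal}), and the choice $u=p$ identifies the multiple as $\lambda(p)$. By (b) we have $|F(rp)|^2\le r^2$, with equality at $r=1$. Differentiating at $r=1$ gives $\lambda(p)\ge1$.

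Now fix $v\perp p$. The identity $\la F'(z)v,F(z)\ra=\lambda(z)\la v,z\ra$ holds between $C^1$ functions on the sphere. Applying the vector $\sum\ov{v_j}\,\p/\p\ov{z_j}$, which is tangent to the sphere at $p$, gives (\ref{levi}).
\end{proof}

By (\ref{normal}) and (\ref{levi}), $F'(p)$ is injective at every $p\in\p\BB^n$. This remains true when $F(0)\ne0$, since we can compose $F$ with an automorphism. Hence the critical set
$$
\Sigma=\{z\in\ov{\BB^n}:\ \operatorname{rank}F'(z)<n\}
$$
is a compact analytic subset of $\BB^n$, and so {\it $\Sigma$ is finite}. For the same reason $F^{-1}(b)$ is finite for each $b\in\BB^N$.

\medskip

Next we recall the geometric rank from \cite{Hu99,Hu03}; it enters only in Theorem \ref{main1}. Let $\HH_n=\{(z,w)\in\CC^{n-1}\times\CC:\operatorname{Im}w>|z|^2\}$, and give $z$ weight $1$ and $w$ weight $2$. Given $p\in\p\BB^n$, one can map the two balls projectively onto $\HH_n$ and $\HH_N$, sending $p$ and $F(p)$ to $0$, so that $F$ becomes a map $(f,\phi,g)$ with
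\begin{equation}\label{huang}
\begin{gathered}
f=z+\tfrac i2w\,\mathcal Az+o_{wt}(3),\quad \phi=\phi^{(2)}(z)+o_{wt}(2),\quad g=w+o_{wt}(4),\\
\la\mathcal Az,z\ra|z|^2=|\phi^{(2)}(z)|^2 .
\end{gathered}
\end{equation}
Here $\mathcal A$ is a square matrix of size $n-1$ and $\phi^{(2)}$ is a homogeneous quadratic map. For a map holomorphic near $0$, $o_{wt}(m)$ stands for Taylor terms of weight greater than $m$. The {\it geometric rank} $\kappa_0$ is the largest rank of $\mathcal A$ as $p$ varies.

\medskip

Finally, for $z\in\ov{\BB^n}\setminus\Sigma$ let
$$
\gamma(z)=F(z)+\im F'(z)
$$
be the affine tangent plane, which we identify with its closure in $\CC\PP^N$. The map $\gamma$ into $G(n,N)$ is of class $C^1$ and is holomorphic in $\BB^n\setminus\Sigma$. Its restriction to $\p\BB^n$ is the {\it CR Gauss map}. If $\sigma,\tau$ are automorphisms or Cayley transformations, the Gauss map of $\tau\circ F\circ\sigma$ is $\tau\circ\gamma\circ\sigma$.

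The formulas in \cite{YYZ} and \cite{HYY} record only the direction $\im F'(z)$ of the plane, in Heisenberg and in ball coordinates respectively. Our proof covers these two variants as well.

\section{Reduction of the degeneracy to the interior}

In this section we turn the boundary hypothesis into the following alternative.

\begin{thm}\label{alt}
If the CR Gauss map of $F$ is degenerate, then one of the following holds.
\begin{itemize}
\item[{\rm(I)}] There is $a\in\BB^n\setminus\Sigma$ such that the plane $\gamma(a)$ misses $F(\Sigma)$ and the fiber $\gamma^{-1}(\gamma(a))$ has positive dimension at $a$.
\item[{\rm(II)}] There is $c\in\Sigma$ such that $F(c)\in\gamma(z)$ for every $z\in\ov{\BB^n}\setminus\Sigma$.
\end{itemize}
\end{thm}

We first consider the rank of $\gamma$. Put $W=F_{z_1}\wedge\cdots\wedge F_{z_n}$.

\begin{lem}\label{rank}
If the CR Gauss map, or either variant, is degenerate, then $d\gamma$ has complex rank less than $n$ throughout $\BB^n\setminus\Sigma$.
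\end{lem}

\begin{proof}
In homogeneous coordinates, $\gamma$ is spanned by $(1,F)$ and the vectors $(0,F_{z_j})$. Thus $d\gamma_z(v)=0$ exactly when the derivatives of these vectors along $v$ stay in their span, that is, when
\begin{equation}\label{kernel}
F''(z)(v,e_j)\wedge W(z)=0,\qquad 1\le j\le n,
\end{equation}
where $e_1,\dots,e_n$ is the standard basis. The same equations describe the kernel of the differential of $z\mapsto\im F'(z)$, and this comparison is equally valid in Heisenberg coordinates. So the differentials of $\gamma$ and of its two variants have the same kernel.

The system (\ref{kernel}) is linear in $v$, with coefficients holomorphic in $\BB^n$ and continuous on $\ov{\BB^n}$. If the lemma fails, one of its $n\times n$ minors is not identically zero. By (c), the CR Gauss map is then an immersion outside a closed null set $Z\subset\p\BB^n$. It is locally Lipschitz, so the image of $Z$ has zero $(2n-1)$-dimensional Hausdorff measure. It is locally bi-Lipschitz outside $Z$, so the fibers that meet $Z$ fill only a null set, which is $\sigma$-compact and hence also meager. Every other fiber is discrete, contrary to degeneracy. The same reasoning applies to the two variants.
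\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
For $c\in\Sigma$, the condition $F(c)\in\gamma(z)$ reads
$$
(F(z)-F(c))\wedge W(z)=0 .
$$
If this holds identically for some $c$, we are in case (II). Otherwise these equations define finitely many proper analytic subsets of $\BB^n$. Choose $a$ outside them, in the nonempty open subset of $\BB^n\setminus\Sigma$ where $d\gamma$ has its maximal rank. By Lemma \ref{rank} and the constant rank theorem, $a$ satisfies (I).
\end{proof}

\section{Some rigidity properties}

In this section we determine $F$ in each case of Theorem \ref{alt}.

\begin{thm}\label{linear}
In case {\rm(I)}, $F$ is a totally geodesic embedding.
\end{thm}

\begin{proof}
Composing with automorphisms, we arrange that $a=0$, $F(0)=0$ and $\gamma(0)=\CC^n\times\{0\}$. Write $F=(f,\phi)$ with $f$ taking values in $\CC^n$, and set
$$
J=\det f',\qquad S=\{z\in\ov{\BB^n}:\ \phi(z)=0,\ \phi'(z)=0\}.
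$$
Since $F(S)\subset\gamma(0)$, the compact set $S$ misses $\Sigma$. On $S$ we have $F'=(f',0)$, so $J$ has no zero on $S$.

Let $p\in S\cap\p\BB^n$. By Lemma \ref{boundary}, $f'(p)$ maps $p^\perp$ to $f(p)^\perp$, multiplying lengths by $\sqrt{\lambda(p)}$, and $\la f'(p)p,f(p)\ra=\lambda(p)$. In orthonormal bases ending with $p$ and $f(p)$, its matrix is therefore block triangular, and
\begin{equation}\label{jac}
|J(p)|=\lambda(p)^{\frac{n-1}2}\cdot\lambda(p)\ge1 .
\end{equation}

The set $S$ contains the fiber of $\gamma$ through $0$. Hence the analytic set $S\cap\BB^n$ has an irreducible component $S_0$ of positive dimension through $0$. By (d), $\ov{S_0}$ meets the sphere, and the maximum of $|1/J|$ on $\ov{S_0}$ is attained there. So (\ref{jac}) gives $|J(0)|\ge1$.

On the other hand, $f$ maps $\BB^n$ into itself and fixes $0$, so $\|f'(0)\|\le1$. It follows that all singular values of $f'(0)$ equal $1$, that is, $f'(0)$ is unitary. Cartan's theorem, applied to $f'(0)^{-1}f$, gives $f(z)=f'(0)z$. Then $|\phi|^2=1-|f|^2=0$ on the sphere, and $\phi\equiv0$.
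\end{proof}

\begin{thm}\label{cone}
In case {\rm(II)}, $F$ is equivalent to $(H_d,0)$ for some $d\ge1$.
\end{thm}

\begin{proof}
We arrange that $c=0$ and $F(0)=0$. Then (II) says that there is a unique vector field $V$ on $\ov{\BB^n}\setminus\Sigma$ with
\begin{equation}\label{euler}
F'(z)V(z)=F(z).
\end{equation}
By Cramer's rule, $V$ is continuous, and holomorphic at interior points. Since $n\ge2$, it extends holomorphically across the finite set $\Sigma$. Its integral curve $z(t)$ with $z(0)=0$ satisfies $F(z(t))=e^tF(0)=0$, and is constant because $F^{-1}(0)$ is finite. Thus $V(0)=0$. Taking $u=V(p)$ in (\ref{normal}), we get
\begin{equation}\label{recip}
\lambda(p)\la V(p),p\ra=1\qquad\text{for }p\in\p\BB^n .
\end{equation}

{\bf Step I. The field $V$ is linear.}
Put $A=V'(0)$ and fix $p\in\p\BB^n$. The function $\zeta\mapsto\zeta^{-1}\la V(\zeta p),p\ra$ is holomorphic in the unit disc and continuous on its closure. For $|\zeta|=1$ it equals $\la V(\zeta p),\zeta p\ra$, which is real by (\ref{recip}). So it is constant, with value $\la Ap,p\ra$. This shows that $\la V(z)-Az,z\ra\equiv0$, and applying each $\p/\p\ov{z_j}$ gives $V(z)=Az$.

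\medskip
{\bf Step II. The map $F$ is homogeneous.}
By (\ref{recip}), $A$ is Hermitian and positive definite. After a unitary change of the source coordinates, $A=\operatorname{diag}(a_1,\dots,a_n)$ with all $a_j>0$. By (\ref{euler}), a monomial $z^\alpha$ can occur in the Taylor series of $F$ only if $\sum a_j\alpha_j=1$. Hence $F$ is a polynomial, and $\lambda(p)=\la F'(p)p,F(p)\ra$ is a polynomial in $p$ and $\ov p$.

For $j\ne k$, restrict (\ref{recip}) to the circle $p=e_j\cos t+e_k\sin t$. We obtain
$$
\Lambda(t)\big(a_k+(a_j-a_k)\cos^2t\big)=1,
$$
where $\Lambda$ is a trigonometric polynomial. This identity persists for complex $t$, so the second factor has no complex zero. As the cosine takes every complex value, $a_j=a_k$. Therefore $F$ is homogeneous of degree $d=1/a_1$.

\medskip
Now $F=CH_d$ for a constant matrix $C$, and $|F(z)|^2=|z|^{2d}=|H_d(z)|^2$. Comparing the coefficients of $z^\alpha\ov z^\beta$ gives $C^*C=I$. So $F$ differs from $(H_d,0)$ by a unitary map of $\CC^N$.
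\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
If the CR Gauss map is degenerate, Theorems \ref{alt}, \ref{linear} and \ref{cone} show that $F$ is equivalent to some $(H_d,0)$.

Conversely, for $F=(H_d,0)$, Euler's identity gives $\gamma(z)=\im F'(z)$, and this plane is constant on each circle $\{e^{i\theta}p\}$. For a map equivalent to $(H_d,0)$, the sphere is therefore filled by circles on which $\gamma$ is constant. The two variants are functions of $\gamma$, so they are constant on these circles too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main}, we need only show that $d=1$ if $F$ is equivalent to $(H_d,0)$ and $\kappa_0\le n-2$. Bring $F$ to the form (\ref{huang}) at some point, and choose $v\ne0$ with $\mathcal Av=0$. Then $\phi^{(2)}(v)=0$, so
$$
(f,\phi,g)(tv,0)=(tv,0,0)+O(t^3).
$$
The image of the line $\{(tv,0)\}$ thus has an inflection point at $t=0$: its first two derivatives are linearly dependent. This property is preserved by reparametrizations and by projective transformations. Hence the image under $H_d$ of some complex line tangent to $\p\BB^n$ has an inflection at the point of tangency.

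A unitary change of the source coordinates alters $H_d$ by an invertible linear map of the target, so we may take this line to be $\{(1,t,0,\dots,0)\}$. On it the nonzero components of $H_d$ are $\binom dk^{1/2}t^k$ for $0\le k\le d$. If $d\ge2$, the first two derivatives of this curve at $t=0$ are linearly independent. Hence $d=1$.
\end{proof}

\end{document}
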